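\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\set}{\mathcal{S}}
\newcommand{\dist}{\rho_{\scriptscriptstyle\mathcal S}}
\newcommand{\Mom}{\mathbf{H}}
\newcommand{\DS}{\Delta_{\scriptscriptstyle\mathrm S}}
\newcommand{\RS}{R_{\scriptscriptstyle\mathrm S}}
\newcommand{\RP}{R_{\scriptscriptstyle\mathrm P}}
\newcommand{\LP}{L_{\scriptscriptstyle\mathrm P}}
\newcommand{\fP}{f_{\scriptscriptstyle\mathrm P}}
\newcommand{\epsP}{\varepsilon_{\scriptscriptstyle\mathrm P}}
\newcommand{\chiP}{\chi_{\scriptscriptstyle\mathrm P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

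\begin{document}

\title{On chemical distances in correlated percolation models:\\ a short proof by doubling of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drewitz, R\'ath and Sapozhnikov proved that chemical distances are comparable to Euclidean ones
in every family of percolation models on $\Z^d$ which satisfies five general conditions.
We give a short, self-contained proof of their theorem, with the same probability bound.
Their hierarchy of good and bad boxes is replaced by one inequality,
which doubles the order of a moment bound for an auxiliary passage time.

The proof uses only translation invariance, local uniqueness, and decoupling of decreasing events.
Hence ergodicity, stochastic monotonicity, and continuity of the density of the infinite cluster
can all be dropped from the hypotheses.
\end{abstract}

\bigskip

A percolation model on $\Z^d$ is a random set $\set$ of vertices, regarded as a subgraph of the lattice.
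The graph distance in $\set$ is known as the \emph{chemical distance}.
It is never smaller than the lattice distance, and a basic question about the supercritical phase is whether,
for distant points of large clusters, it is also at most a constant multiple of the lattice distance.

Drewitz, R\'ath and Sapozhnikov \cite{DRS} gave a positive answer for families of laws $\P^u$ in which correlations may decay only polynomially.
Their hypotheses are of two kinds:
\begin{itemize}\itemsep0pt
\item \textbf{P1}--\textbf{P3}: the laws are ergodic, increase with $u$, and nearly factorize on distant monotone events after a small change of $u$ (``sprinkling'');
\item \textbf{S1}--\textbf{S2}: large clusters exist and are locally unique, and the density of the infinite cluster is continuous in $u$.
\end{itemize}
They verified these for random interlacements and, in part of the supercritical phase, for the vacant set of random interlacements
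and the level sets of the Gaussian free field.
In this paper we give a short proof of their main theorem, which needs only some of these hypotheses; see Theorem~\ref{thm:main}.

\medskip

Before \cite{DRS}, linear bounds had been obtained by Antal and Pisztora \cite{AP} for Bernoulli percolation
and by \v{C}ern\'y and Popov \cite{CP} for random interlacements.
The renormalization scheme of \cite{DRS} was later developed in \cite{PRS,Sap} to study random walk on the infinite cluster,
and Alves and Sapozhnikov \cite{AS} showed that it also runs under a weaker decoupling inequality.
For the free field, Peretz \cite{Per} proved a stretched exponential bound by a bootstrap which takes the theorem of \cite{DRS} as its input.
Andres and Pr\'evost \cite{AnP} proved linear lower bounds on passage times under similar decoupling assumptions.
As far as we know, every earlier proof of the general upper bound goes through the scheme of \cite{DRS}.

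\section{Model and results}\label{sec:model}

Fix $d\geq2$ and $0\leq a<b$, and let $\P^u$, $u\in(a,b)$, be probability measures on $\{0,1\}^{\Z^d}$.
A configuration $\xi$ defines the set $\set=\{x:\xi_x=1\}$, which we equip with the nearest neighbor edges.
Its graph distance is $\dist$, with the value $\infty$ between different components.
For $r\in[0,\infty]$, let $\set_r$ be the union of the components of $\set$ whose $\ell^1$-diameter is at least $r$.
We put $\B(x,r)=\{y\in\Z^d:|y-x|_\infty\leq r\}$ and $\B(r)=\B(0,r)$.
The words \emph{increasing} and \emph{decreasing} refer to the coordinatewise order on configurations.

Here are the conditions of \cite{DRS}. The error terms in \textbf{P3} and \textbf{S1} are written there through functions
which are only required to obey certain lower bounds; we have inserted these bounds.

\begin{itemize}
\item[\textbf{P1}] Each $\P^u$ is translation invariant and ergodic.
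\item[\textbf{P2}] The probability of each increasing event is a non-decreasing function of $u$.
\item[\textbf{P3}] There are $\RP,\LP<\infty$ and $\epsP,\chiP>0$ for which the following holds, with $\fP(L)=e^{(\log L)^{\epsP}}$.
Suppose that $L\geq\LP$ and $r\geq\RP$ are positive integers, that $\widehat u,u\in(a,b)$ and $x_1,x_2\in\Z^d$ satisfy
\[
u\geq(1+r^{-\chiP})\,\widehat u,\qquad |x_1-x_2|_\infty\geq rL,
\]
and that the event $A_i$ is determined by the configuration in $\B(x_i,10L)$, $i=1,2$.
If $A_1$ and $A_2$ are decreasing, then
\begin{equation}\label{eq:decoupling}
\P^u[A_1\cap A_2]\leq\P^{\widehat u}[A_1]\,\P^{\widehat u}[A_2]+e^{-\fP(L)}.
\end{equation}
If they are increasing, then \eqref{eq:decoupling} holds with $u$ and $\widehat u$ interchanged.
\item[\textbf{S1}] For each $u$ there are $\DS=\DS(u)>0$ and $\RS=\RS(u)<\infty$ such that, for all integers $R\geq\RS$, each of the events
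\[
\{\set_R\cap\B(R)\neq\emptyset\},\qquad
\{\text{any two vertices of $\set_{R/10}\cap\B(R)$ are connected in $\set\cap\B(2R)$}\}
\]
has $\P^u$-probability at least $1-e^{-(\log R)^{1+\DS}}$.
\item[\textbf{S2}] The map $u\mapsto\P^u[0\in\set_\infty]$ is positive and continuous.
\end{itemize}

Under all five conditions, the next statement is the main result of \cite{DRS} (Theorem~1.3 in the arXiv version, whose numbering we follow).

\begin{theorem}[Chemical distance]\label{thm:main}
Suppose that the measures $\P^u$, $u\in(a,b)$, are translation invariant, satisfy \textup{\textbf{P3}} for decreasing events, and satisfy \textup{\textbf{S1}}.
Then for each $u\in(a,b)$ there are $c=c(u)>0$ and $C=C(u)<\infty$ such that, for all $R\geq1$,
\begin{equation}\label{eq:main}
\P^u\big[\,\dist(x,y)\leq CR\ \text{ for all }x,y\in\set_R\cap\B(R)\,\big]\geq1-Ce^{-c(\log R)^{1+\DS}},
\end{equation}
where $\DS=\DS(u)$ is the exponent in \textup{\textbf{S1}}.
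\end{theorem}

\begin{remark}
In \cite[Section~8]{DRS}, a shape theorem is deduced from \eqref{eq:main} by the subadditive ergodic theorem.
That deduction does use ergodicity, and we do not revisit it.
\end{remark}

The idea of the proof is as follows. We give weight $1$ to the edges of large clusters and a weight $M$ of order $R^{1/5}$ to all other edges of $\Z^d$.
The resulting passage time is a decreasing function of the configuration, and by local uniqueness it dominates the chemical distance with high probability.
At a fixed parameter $v<u$, its \emph{mean} grows at most linearly, by \textbf{S1} and linearity of expectation.
To pass to higher moments, we offer the path two parallel routes, with costs $X$ and $Y$, and use
\[
\|\min(X,Y)\|_{2p}^2\leq\|XY\|_p .
\]
After $X$ and $Y$ are split into short pieces, \eqref{eq:decoupling} factorizes each term on the right.
So a bound in $L^p$ gives nearly the same bound in $L^{2p}$ at a slightly larger parameter.
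After $O(\log\log R)$ such steps we reach the parameter $u$ with $p\geq(\log R)^{1+\DS}$, and Markov's inequality finishes the proof.

\begin{remark}
The proof in \cite[Sections~3--7]{DRS} has three parts.
Local uniqueness, which is not monotone, is first encoded by two families of monotone events about cluster volumes;
this requires the ergodic theorem, \textbf{S2}, and both halves of \textbf{P3}.
Bad events are then defined recursively and estimated along a superexponential sequence of scales.
Finally, paths are rerouted around bad boxes on each scale.
None of these parts is needed here.
We use \textbf{S1} only at the two parameters $v$ and $u$, outside the induction, so it does not have to be made monotone.
We never locate bad regions, so there is no rerouting, no combinatorial factor in the induction, and no small initial probability to arrange.
\end{remark}

\begin{remark}
Several ingredients are borrowed.
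Replacing the chemical distance by a passage time with large finite weights is a known device in Bernoulli percolation,
see Garet and Marchand \cite{GM} and Can and Nguyen \cite{CN}.
Moving lattice points to nearby points of the infinite cluster is also standard, see \cite{GM} and \cite[Section~8]{DRS}.
The observation that a minimum over disjoint routes has more moments than a single route goes back, for independent weights, to Cox and Durrett \cite{CD}.
Iterating a sprinkled inequality so that an exponent doubles at each step is the mechanism of \cite{Szn} and \cite{DRS}, where it is applied to probabilities of events.
Our contribution is to run this iteration on $L^p$ norms of passage times, starting from the first moment (Lemma~\ref{l:doubling}).
\end{remark}

Section~\ref{sec:passage} introduces the passage times and states a tail bound for them, Theorem~\ref{thm:tail}.
Section~\ref{sec:regular} contains what we need from \textbf{S1}, including the first moment bound.
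We deduce Theorem~\ref{thm:main} in Section~\ref{sec:proofmain} and prove Theorem~\ref{thm:tail} in Section~\ref{sec:prooftail}.

From now on the hypotheses of Theorem~\ref{thm:main} are in force.
We write $\E^u$ for expectation under $\P^u$ and $\|X\|_{u,p}=\E^u[|X|^p]^{1/p}$.
Constants may depend on $d$ and on the family of measures, but never on $R$.

\section{Passage times}\label{sec:passage}

Given $R\geq1$, set
\begin{equation}\label{def:KM}
K=\lceil R^{1/(5d)}\rceil,\qquad M=(9K)^d .
\end{equation}
An edge of $\Z^d$ has \emph{weight} $1$ if both its endpoints lie in $\set_K$, and weight $M$ otherwise.
The weight of a path is the sum of the weights of its edges.

\begin{definition}
A \emph{segment} of length $|I|=n\geq1$ is a set $I=\{z,z+\mathbf e,\dots,z+n\mathbf e\}$, where $z\in\Z^d$ and $\mathbf e$ is a coordinate unit vector.
A nearest neighbor path in $\Z^d$ is \emph{admissible} for $I$ if it joins the endpoints of $I$ and stays within $\ell^\infty$-distance $n$ of $I$.
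The \emph{passage time} $T(I)$ is the least weight of an admissible path.
\end{definition}

The straight path is admissible, so
\begin{equation}\label{eq:trivial}
T(I)\leq M|I| .
\end{equation}
A vertex $z\in\set$ belongs to $\set_K$ if and only if its component in $\set\cap\B(z,K)$ has diameter at least $K$.
Thus the event $\{z\in\set_K\}$ is increasing and determined by the configuration in $\B(z,K)$. It follows that, for any $x\in I$,
\begin{equation}\label{eq:local}
\text{$T(I)$ is a decreasing function of the configuration in $\B(x,2|I|+K)$.}
\end{equation}

\begin{theorem}\label{thm:tail}
For each $u\in(a,b)$ there is $C_1=C_1(u)<\infty$ such that, for all large $R$ and all segments $I$ with $|I|\leq2R$,
\[
\P^u[T(I)>C_1R]\leq e^{-(\log R)^{1+\DS(u)}} .
\]
\end{theorem}

The proof is deferred to Section~\ref{sec:prooftail}.

\section{Regular vertices}\label{sec:regular}

\begin{definition}
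Let $k\geq1$ be an integer. A vertex $z\in\Z^d$ is \emph{$k$-regular} if $\set_k\cap\B(z,k)\neq\emptyset$ and
any two vertices of $\set_k\cap\B(z,k+1)$ are joined by a path in $\set\cap\B(z,4k)$ of length at most $(9k)^d$.
\end{definition}

The restriction on the length is automatic for self-avoiding paths, because $\B(z,4k)$ has at most $(9k)^d$ vertices.
Also, $\set_k\subseteq\set_{(k+1)/10}$ and $2(k+1)\leq4k$.
So \textbf{S1} at the radii $k$ and $k+1$, together with translation invariance, gives for every $v\in(a,b)$
\begin{equation}\label{eq:regular}
\P^v[\text{$z$ is not $k$-regular}]\leq2e^{-(\log k)^{1+\DS(v)}},\qquad k\geq\RS(v).
\end{equation}

\begin{lemma}[First moment]\label{l:mean}
For each $v\in(a,b)$ there is $\alpha_0=\alpha_0(v)<\infty$ such that, for all $R\geq1$ and all segments $I$,
\[
\E^v[T(I)]\leq\alpha_0|I|+M^2\sqrt{|I|}.
\]
\end{lemma}

\begin{proof}
Let $N_z$ be the least $k\geq1$ such that $z$ is $j$-regular for all $j\geq k$, with $N_z=\infty$ if there is no such $k$. Then
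\[
N_z^d\leq1+\sum_{k\geq1}(k+1)^d\,\mathbf 1\{\text{$z$ is not $k$-regular}\},
\]
so $\mu=\E^v[N_z^d]$ is finite by \eqref{eq:regular}. It depends neither on $z$ nor on $R$.
We work on the almost sure event that all $N_z$ are finite.

For $k\geq N_z$, pick $y_k\in\set_k\cap\B(z,k)$.
Both $y_k$ and $y_{k+1}$ lie in $\set_k\cap\B(z,k+1)$, so they are connected in $\set$.
Hence all the $y_k$ lie in one component, and its diameter is infinite.
We may therefore choose, for every $z\in\Z^d$, a vertex $\varphi(z)\in\set_\infty\cap\B(z,N_z)$.

Let $z_0,\dots,z_n$ be the vertices of $I$ in order. If $n\leq M^2$, then $T(I)\leq Mn\leq M^2\sqrt n$, so suppose that $n>M^2$.
For $1\leq i\leq n$, put $k_i=\max(N_{z_{i-1}},N_{z_i})$. We claim that
\begin{equation}\label{eq:pathwise}
T(I)\leq dM(k_1+k_n)+\sum_{i=1}^n(9k_i)^d .
\end{equation}
If $4k_i>n$ for some $i$, this follows from $T(I)\leq Mn\leq n^2\leq(9k_i)^d$.
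Suppose instead that $4k_i\leq n$ for all $i$.
The vertex $z_i$ is $k_i$-regular and $\varphi(z_{i-1}),\varphi(z_i)\in\set_\infty\cap\B(z_i,k_i+1)$,
so these two vertices are joined by a path in $\set\cap\B(z_i,4k_i)$ of length at most $(9k_i)^d$.
This path lies in $\set_\infty\subseteq\set_K$, so its edges have weight $1$.
Concatenate these paths, and add shortest lattice paths from $z_0$ to $\varphi(z_0)$ and from $\varphi(z_n)$ to $z_n$,
which have at most $dk_1$ and $dk_n$ edges. The result is admissible for $I$, which proves \eqref{eq:pathwise}.

Since $\E^v[k_i]\leq\E^v[k_i^d]\leq2\mu$ and $M\leq n$, the lemma follows with $\alpha_0=2\mu(2d+9^d)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Fix $u\in(a,b)$. We may assume that $R$ is large, since for bounded $R$ the right-hand side of \eqref{eq:main} is negative once $C$ is large enough.
Let $\mathcal G$ be the event that
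\begin{itemize}\itemsep0pt
\item[(a)] every vertex of $\B(3R)$ is $K$-regular, and
\item[(b)] $T(I)\leq C_1R$ for every segment $I\subseteq\B(R)$.
\end{itemize}
By \eqref{eq:regular}, Theorem~\ref{thm:tail}, and the inequality $\log K\geq(\log R)/(5d)$,
\[
\P^u[\mathcal G^c]\leq2(6R+1)^de^{-(\log K)^{1+\DS}}+(2R+1)^{2d}e^{-(\log R)^{1+\DS}}\leq Ce^{-c(\log R)^{1+\DS}},
\]
where $\DS=\DS(u)$.

Suppose that $\mathcal G$ occurs. By (a), we can choose $\pi(z)\in\set_K\cap\B(z,K)$ for every $z\in\B(3R)$, with $\pi(z)=z$ whenever $z\in\set_K$.
For neighbors $z,z'\in\B(3R)$,
\begin{equation}\label{eq:edge}
\dist(\pi(z),\pi(z'))\leq\text{the weight of the edge $\{z,z'\}$}.
\end{equation}
Indeed, if $z,z'\in\set_K$, then both sides equal $1$.
Otherwise the weight is $M=(9K)^d$, and \eqref{eq:edge} holds because $z$ is $K$-regular and $\pi(z),\pi(z')\in\set_K\cap\B(z,K+1)$.

If $I\subseteq\B(R)$ is a segment with endpoints $x'$ and $y'$, then its admissible paths lie in $\B(3R)$.
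Summing \eqref{eq:edge} along an optimal one and using (b), we get
\[
\dist(\pi(x'),\pi(y'))\leq T(I)\leq C_1R .
\]
Any $x,y\in\B(R)$ are joined by a chain of at most $d$ segments in $\B(R)$, obtained by changing one coordinate at a time.
Hence $\dist(\pi(x),\pi(y))\leq dC_1R$.
If moreover $x,y\in\set_R$, then $\pi(x)=x$ and $\pi(y)=y$, because $K\leq R$. This proves \eqref{eq:main}.
\qed

\section{Proof of Theorem~\ref{thm:tail}}\label{sec:prooftail}

For fixed $R$, let $\Mom(w,p,\alpha,\beta)$ be the statement that
\[
\|T(I)\|_{w,p}\leq\alpha|I|+\beta\sqrt{|I|}\qquad\text{for all segments $I$ with $|I|\leq2R$}.
\]

\begin{lemma}[Doubling]\label{l:doubling}
Let $r\geq\max(\RP,32)$ be an integer, and let $\widehat w,w\in(a,b)$, $p\geq1$, $\alpha\geq0$ and $\beta\geq M^2$. Suppose that
\begin{equation}\label{eq:hyp}
w\geq(1+r^{-\chiP})\,\widehat w,\qquad K\geq\LP,\qquad 2p\log(2MR)\leq\fP(K).
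\end{equation}
Then $\Mom(\widehat w,p,\alpha,\beta)$ implies $\Mom(w,2p,\alpha',\beta')$, where $\alpha'=\alpha/(1-4/r)$ and $\beta'=4r\beta$.
\end{lemma}

\begin{proof}
We prove that $\|T(I)\|_{w,2p}\leq\alpha'n+\beta'\sqrt n$ by induction on $n=|I|\leq2R$, for all positions and directions of $I$ at once.
If $n\leq r^2M^2$, then \eqref{eq:trivial} gives $T(I)\leq rM^2\sqrt n\leq\beta'\sqrt n$.
So let $n>r^2M^2$, and put $L=\lceil n/r^2\rceil$ and $h=rL$. Then
\begin{equation}\label{eq:Lh}
L\geq K,\qquad h\leq2n/r\leq n/16 .
\end{equation}

\emph{Two routes.}
Cut $I$ into $m\leq r^2$ consecutive segments $I_1,\dots,I_m$ of lengths $n_i\leq L$, so that $\sum_in_i=n$.
Take a coordinate unit vector $\mathbf e$ orthogonal to $I$, and let
\[
I_i'=I_i+h\mathbf e,\qquad X=\sum_{i=1}^mT(I_i),\qquad Y=\sum_{i=1}^mT(I_i').
\]
Let $J$ and $J'$ be the two segments of length $h$ which form a rectangle with $I$ and $I+h\mathbf e$.
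A path which is admissible for $J$, $J'$, some $I_i$ or some $I_i'$ stays within distance $2h\leq n$ of $I$.
We may thus travel either along $I$ or along the other three sides of the rectangle, and so
\begin{equation}\label{eq:routes}
T(I)\leq\min(X,Y)+T(J)+T(J').
\end{equation}

\emph{Decoupling.}
Fix $i,j\leq m$ and points $x_1\in I_i$, $x_2\in I_j'$. Then $|x_1-x_2|_\infty\geq h=rL$.
By \eqref{eq:local} and \eqref{eq:Lh}, the events $\{T(I_i)^p>t\}$ and $\{T(I_j')^p>t'\}$ are decreasing,
and they are determined by the configurations in $\B(x_1,3L)$ and $\B(x_2,3L)$, respectively.
Apply \eqref{eq:decoupling} to them and integrate over $t,t'\in[0,(2MR)^p]$.
Both passage times are at most $2MR$, so with $\gamma_i=\alpha n_i+\beta\sqrt{n_i}$ we obtain
\[
\E^w\big[T(I_i)^p\,T(I_j')^p\big]
\leq\E^{\widehat w}\big[T(I_i)^p\big]\,\E^{\widehat w}\big[T(I_j')^p\big]+(2MR)^{2p}e^{-\fP(L)}
\leq(\gamma_i\gamma_j)^p+1 .
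\]
The last step uses $\Mom(\widehat w,p,\alpha,\beta)$, \eqref{eq:hyp}, and $\fP(L)\geq\fP(K)$.
In particular, $\|T(I_i)T(I_j')\|_{w,p}\leq(\gamma_i+1)(\gamma_j+1)$. By Minkowski's inequality,
\[
\|\min(X,Y)\|_{w,2p}^2\leq\|XY\|_{w,p}\leq\sum_{i,j=1}^m\|T(I_i)T(I_j')\|_{w,p}\leq\Big(\sum_{i=1}^m(\gamma_i+1)\Big)^2 .
\]
Since $1\leq\beta\sqrt{n_i}$ and $\sum_i\sqrt{n_i}\leq\sqrt{mn}\leq r\sqrt n$, it follows that
\begin{equation}\label{eq:min}
\|\min(X,Y)\|_{w,2p}\leq\alpha n+2r\beta\sqrt n .
\end{equation}

\emph{Conclusion.}
The induction hypothesis applies to $J$ and $J'$, as $h<n$. By \eqref{eq:routes}, \eqref{eq:min} and \eqref{eq:Lh},
\begin{align*}
\|T(I)\|_{w,2p}
&\leq\alpha n+2r\beta\sqrt n+2\big(\alpha'h+\beta'\sqrt h\big)\\
&\leq\Big(\alpha+\frac{4\alpha'}{r}\Big)n+\Big(2r\beta+\frac{\beta'}2\Big)\sqrt n
=\alpha'n+\beta'\sqrt n .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
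Fix $v\in(a,u)$. Lemma~\ref{l:mean} gives $\Mom(v,1,\alpha_0,M^2)$. Let
\[
r=\lceil\log R\rceil,\qquad s=\big\lceil(1+\DS(u))\log_2\log R\big\rceil,\qquad u_j=v\,(u/v)^{j/s}\quad(0\leq j\leq s).
\]
For large $R$ we have $r\geq\max(\RP,32)$ and $K\geq\LP$, and, since $s=O(\log\log R)$,
\[
\frac{u_{j+1}}{u_j}\geq1+\frac{\log(u/v)}{s}\geq1+r^{-\chiP},\qquad 0\leq j<s.
\]
We also have $2^s\log(2MR)\leq\fP(K)$ for large $R$:
the left-hand side is $O((\log R)^{2+\DS(u)})$, while by \eqref{def:KM} the right-hand side grows faster than every power of $\log R$.

So we can apply Lemma~\ref{l:doubling} with $(\widehat w,w,p)=(u_j,u_{j+1},2^j)$ for $j=0,\dots,s-1$ in turn. This yields
\[
\Mom\big(u,\;2^s,\;(1-4/r)^{-s}\alpha_0,\;(4r)^sM^2\big).
\]
As $R\to\infty$, we have $(1-4/r)^{-s}\to1$, $(4r)^s=e^{O((\log\log R)^2)}$ and $M^2=O(R^{2/5})$.
Hence, for large $R$, the last two entries are at most $2\alpha_0$ and $\sqrt R$, and therefore
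\[
\|T(I)\|_{u,2^s}\leq(4\alpha_0+2)R\qquad\text{whenever }|I|\leq2R .
\]
With $C_1=e\,(4\alpha_0+2)$, Markov's inequality gives
\[
\P^u[T(I)>C_1R]\leq e^{-2^s}\leq e^{-(\log R)^{1+\DS(u)}} .\qedhere
\]
\end{proof}

\end{document}
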